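# Optimal multi-ensemble mean-field reductions for globally coupled phase oscillators with arbitrary frequency densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gast, Takasu, Schmidt and Kennedy recently reduced networks of heterogeneous phase oscillators to $M$ Ott-Antonsen equations by fitting a positive Lorentzian mixture to the frequency distribution. Here we determine the worst-case error of every such reduction exactly, over all times and all drives, for any square-integrable frequency density. It equals a weighted least-squares distance between characteristic functions. Minimizing this distance with complex weights gives an optimal reduction: no smooth model with the same dimension and phase symmetry has a smaller error. Positive mixtures are far from optimal. For a mixture of $J$ Gaussians their error decays more slowly than $1/M$, whereas the optimal error is $O(e^{-M/J})$. We also control networks of $N$ oscillators for times nearly of order $N$.

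*Introduction —* Populations of phase oscillators describe collective rhythms in neural tissue, chemical media and electrical networks. Their bifurcations are accessible once the population is replaced by a few mean-field equations. In this letter, we ask how accurate a given number of equations can be, and which equations reach that accuracy.

We study oscillators with frequencies $\omega_i$ drawn from a density $\rho$, which obey

$$\dot\theta_i=\omega_i+u(t)+2\,\mathrm{Im}\big[H(t)e^{-\mathrm i\theta_i}\big].\tag{1}$$

The real field $u$ and the complex drive $H$ are piecewise continuous. They may contain external input and any feedback from the population, so Eq. (1) covers the whole coupling family of Ref. [1]. For $N\to\infty$ and initially uniform phases, the order parameters $Z_n=\langle e^{\mathrm in\theta}\rangle$ are given exactly by the Ott-Antonsen equations [2,3]

$$Z_n=\int z(\omega,t)^n\rho(\omega)\,d\omega,\qquad \dot z=\mathrm i(\omega+u)z+H-\overline Hz^2,\qquad z(\omega,0)=0.\tag{2}$$

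We write $Z=Z_1$. Kuramoto coupling corresponds to $H=KZ/2$.

Equation (2) closes on finitely many variables when $\rho$ is rational [2,4]. Other densities have been treated by rational approximation [5,6], Fourier-Hermite truncation [7], and expansion in weak Gaussian heterogeneity [8]. The Lorentzian mixture mean-field (LMMF) method of Gast *et al.* [1] handles arbitrary shapes and is supported by simulations. These works do not determine the error of the reduced dynamics under general drives, or how small it could be at a given dimension.

We answer both questions. We (a) derive an exact error formula for multi-ensemble reductions, (b) show that they are optimal among smooth reduced models once their weights are complex, (c) quantify the loss caused by positive weights, and (d) extend the guarantee to finite networks. All results are analytical, with proofs in the End Matter.

*Complex Mixture Approach —* Choose nodes $p_m=\nu_m+\mathrm i\Delta_m$ with $\Delta_m>0$ and weights $w_m\in\mathbb C$. The $M$-ensemble model is

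$$\dot z_m=\mathrm i(p_m+u)z_m+H-\overline Hz_m^2,\qquad z_m(0)=0,\qquad Z_n^*=\sum_{m=1}^Mw_mz_m^n.\tag{3}$$

For $w_m\ge0$ and $\sum_mw_m=1$, this is the LMMF model with centers $\nu_m$ and half-widths $\Delta_m$. Complex weights already occur as residues in Refs. [4–6]. We compare Eqs. (2) and (3) through the functions

$$\varphi(\tau)=\int e^{\mathrm i\omega\tau}\rho(\omega)\,d\omega,\qquad \varphi^*(\tau)=\sum_mw_me^{\mathrm ip_m\tau},\qquad\tau\ge0.$$

We measure the drive with a fading memory, in the spirit of Ref. [9]. Fix any positive, continuous, nonincreasing kernel $\mu$ on $[0,\infty)$ such that $1/\mu$ grows at most polynomially, and set

$$\|H\|_t^2=\int_0^t\mu(\tau)|H(t-\tau)|^2d\tau,\qquad \|f\|_\mu^2=\int_0^\infty\frac{|f(\tau)|^2}{\mu(\tau)}\,d\tau.$$

For $\mu=1$, $\|H\|_t^2$ is the energy of the drive. If $\int\mu=1$, as for $\mu=(1+\tau)^{-2}$, then $\|H\|_t\le\sup|H|$ at all times. The *error* of a reduced model with output $Z^*$ is

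$$\mathcal E=\sup_{t,H}\frac{|Z(t)-Z^*(t)|}{\|H\|_t}.\tag{4}$$

**Theorem 1.** *Let $\rho\in L^2$ and $\varepsilon=\|\varphi-\varphi^*\|_\mu$. For all $u$, $H$ and $t$, the model (3) satisfies*

$$\sum_{n\ge1}\frac{|Z_n(t)-Z_n^*(t)|^2}{n}\le\varepsilon^2\|H\|_t^2.\tag{5}$$

*Its error is exactly $\mathcal E=\varepsilon$.*

The constant $\varepsilon$ is the error of linear response. Thus drives of any strength, including those that lock the population, never produce a larger worst-case relative error than weak drives. The same constant controls all harmonics together.

Theorem 1 identifies the loss that a fit should minimize. For $\mu=1$, Parseval's identity gives $\varepsilon^2=\pi\int(\rho-\rho^*)^2d\omega$, with

$$\rho^*(\omega)=\frac1\pi\sum_m\frac{\Delta_m\,\mathrm{Re}\,w_m+(\omega-\nu_m)\,\mathrm{Im}\,w_m}{(\omega-\nu_m)^2+\Delta_m^2}.\tag{6}$$

Minimizing this loss is the $\mathcal H_2$ reduction problem for linear systems, for which local optimization methods are well developed [10]. Equation (5) certifies any fit, whether or not it is a global minimum.

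Coherent initial states add only a transient. Suppose that $z(\omega,0)=z_m(0)=z_0$ with $|z_0|\le1$, and that also $\omega\rho\in L^2$. With $e=\varphi-\varphi^*$, we obtain

$$|Z-Z^*|\le\varepsilon\|H\|_t+\big(8\,\|e\|_{L^2(t,\infty)}\|e'\|_{L^2(t,\infty)}\big)^{1/2},\tag{7}$$

and the last term vanishes as $t\to\infty$ (see Appendix A).

*Optimality of the Mean-Field Equations —* Define the best fit with $M$ ensembles by

$$\varepsilon_M=\inf_{w_m,p_m}\Big\|\varphi-\sum_{m=1}^Mw_me^{\mathrm ip_m\tau}\Big\|_\mu.$$

We compare it, at $u=0$, with an arbitrary nonlinear model

$$\dot x=f(x,H),\qquad Z^*=g(x),\qquad x\in\mathbb R^d,\qquad x(0)=0.\tag{8}$$

We require only that $f$ and $g$ vanish at the origin and are continuously differentiable near it. The model is *phase symmetric* if $H\to e^{\mathrm i\alpha}H$ implies $Z^*\to e^{\mathrm i\alpha}Z^*$, as in the network.

**Theorem 2.** *Let $\rho\in L^2$. Every phase-symmetric model (8) with $d\le2M+1$ has $\mathcal E\ge\varepsilon_M$. Without the symmetry, $\mathcal E\ge\varepsilon_d$.*

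The model (3) is phase symmetric and has $d=2M$. Hence $\varepsilon_M$ is exactly the infimum of the error over all phase-symmetric models of that dimension, and complex mixtures come arbitrarily close to it. The comparison class includes the oscillator reductions of Refs. [1,4,6–8], as well as smooth moment closures and smooth learned vector fields.

Moreover, $\varepsilon_M\to0$ whenever $\|\varphi\|_\mu<\infty$. Indeed, if $f$ is orthogonal to every $e^{\mathrm ip\tau}$ in this norm, the Laplace transform of $f/\mu$ vanishes, so $f=0$. A rougher density can first be replaced by a smooth one, $\tilde\rho$, at the cost $\|\rho-\tilde\rho\|_1$, because $|z|\le1$. For bounded drives, every density therefore admits reductions that converge uniformly in time.

*Gaussian and Rational Frequency Distributions —* We now turn to the two families on which the LMMF method was tested in Ref. [1]. Positive Lorentzians must be wide enough for their sum to be smooth, but wide Lorentzians have tails that nothing can cancel. This conflict limits every positive fit, regardless of the loss or algorithm used to find it.

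**Theorem 3.** *Suppose $\int_0^\infty(1+\tau)^{2s}|\varphi|^2d\tau<\infty$ for some $s>0$. There are $c,C,r>0$, depending only on $\rho$ and $\mu$, such that for all large $M$, every LMMF model with $M$ ensembles satisfies*

$$\mathcal E\ge c\,\frac{\ln M}{M}\,R^{-3/2}-C\Big(\int_{|\omega|>R}\rho^2\,d\omega\Big)^{1/2}\qquad\text{for all }R\ge r.\tag{9}$$

For Gaussian mixtures, we take $R$ to be a large multiple of $\sqrt{\ln M}$. For $\rho\propto(1+\omega^{2q})^{-1}$, we take a large multiple of $(M/\ln M)^{1/(2q-2)}$. For compact support, we keep $R$ fixed. This gives the middle column below.

| Frequency density | Every positive mixture | Complex weights |
|---|---|---|
| Mixture of $J$ Gaussians | $\mathcal E\ge c(\ln M)^{1/4}/M$ | $\varepsilon_M\le Ce^{-M/J}$ |
| $\propto(1+\omega^{2q})^{-1}$, $q\ge2$ | $\mathcal E\ge c(\ln M/M)^{(4q-1)/(4q-4)}$ | $\varepsilon_M=0$ for $M\ge q$ |
| $C^\infty$, compact support | $\mathcal E\ge c\ln M/M$, and this order is attained | $\varepsilon_M=O(M^{-k})$ for every $k$ |

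The zero in the last column is Skardal's exact reduction [4]. The other upper bounds come from explicit nodes and weights (see Appendix D). For a Gaussian mixture, error $\delta$ thus requires at least of order $1/\delta$ positive ensembles, while $J\ln(1/\delta)+O(1)$ complex ones suffice. These statements are asymptotic, and are compatible with the good agreement at small $M$ reported in Ref. [1].

*Finite Kuramoto Networks —* In a finite network the drive depends on the sampled frequencies. We therefore need a sampling bound that holds for all drives at once. Let $Z^N=N^{-1}\sum_ie^{\mathrm i\theta_i}$, with independent frequencies drawn from $\rho$ and independent uniform initial phases. Let $S$ be the supremum of $|Z^N(t)-Z(t)|$ over all $t\le T$, all $u$ and all $|H|\le h$, where both populations receive the same fields.

**Theorem 4.** *There is an absolute constant $C$ such that, for every $\rho$, $\Omega>0$ and $N\ge2$,*

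$$\mathbb E\,S\le C\sqrt{\frac{(\Omega+h)T+\ln N}{N}}+2\int_{|\omega|>\Omega}\rho\,d\omega.\tag{10}$$

Consider now the Kuramoto network $H=KZ^N/2+F(t)$ with bounded input $F$. Set $h=|K|/2+\sup|F|$ and choose a kernel with $\int\mu=1$. If Eq. (3) is driven by the network's own field, Theorems 1 and 4 give, for $t\le T$,

$$Z^N=Z^*+\xi,\qquad H=\frac K2(Z^*+\xi)+F,\qquad|\xi|\le\varepsilon h+S.\tag{11}$$

The network therefore follows an exact orbit of the self-consistent reduced equations with a small perturbation $\xi$. Any region that traps those equations under perturbations of this size also confines the network's order parameter, up to $\xi$. For Gaussian tails, $\mathbb ES\to0$ when $T=o(N/\sqrt{\ln N})$, whereas a direct Gronwall estimate stops at $T\sim\ln N$. For $N=\infty$, Eq. (11) holds for all time with $S=0$. It does not assert that unperturbed trajectories stay close, which can fail for unstable dynamics.

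The weights can also be obtained from measured frequencies by a single linear solve. For distinct nodes chosen independently of the sample, for instance from a separate part of the data, set

$$\sum_{l=1}^M\frac{w_l}{p_l-\overline{p_m}}=\frac1N\sum_{i=1}^N\frac1{\omega_i-\overline{p_m}},\qquad m=1,\dots,M.\tag{12}$$

For $\mu=1$ and bounded $\rho$, the resulting model satisfies

$$\mathbb E\,\mathcal E^2\le\mathcal E_0^2+2\pi\|\rho\|_\infty\frac MN,\tag{13}$$

where $\mathcal E_0$ is the smallest error that any weights achieve at these nodes (see Appendix E).

*Conclusion —* We have shown that the optimal mean-field reduction of a driven oscillator population is a least-squares fit of its characteristic function by complex exponentials. The reduced equations keep the form of the LMMF model, and the residual of the fit is their exact worst-case error.

Optimality refers to the criterion (4) and to models that are smooth at incoherence. A model built for a single attractor may do better on that attractor. Our results bound finite-size effects without reproducing them, and they do not cover the heterogeneous spike thresholds also studied in Ref. [1].

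## End Matter

*Appendix A: Error Formula —* We use the nonlinear Plancherel identity and the causality of Riccati equations, both known from inverse scattering [11]. Dietert [12] used a related energy, with the same weights $1/n$, to prove stability of incoherence. We derive the form needed here.

We write $\mathcal H^2$ for the Hardy space of the upper half-plane. By the Paley-Wiener theorem, it consists of the functions $\int_0^\infty a(\tau)e^{\mathrm ip\tau}d\tau$ with $a\in L^2$. It contains every bounded analytic function with square-integrable boundary values [13].

Rotating $z$, $z_m$ and $H$ by $\exp(-\mathrm i\int_0^tu)$ removes $u$ and preserves both sides of Eq. (5). Let $z(p,t)$ solve Eq. (2) with $\omega$ replaced by $p$, where $\mathrm{Im}\,p\ge0$. Then $z_m=z(p_m,\cdot)$, and

$$\partial_t|z|^2=-2\,\mathrm{Im}\,p\,|z|^2+2\,\mathrm{Re}(\overline Hz)(1-|z|^2).$$

Thus $|z|<1$, $z$ is analytic in $p$, and

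$$\sum_{n\ge1}\frac{|z(p,t)|^{2n}}n=-\ln(1-|z|^2)\le Q(p):=2\,\mathrm{Re}\int_0^t\overline{H(t')}\,z(p,t')\,dt'.\tag{A1}$$

The function $Q$ is bounded, nonnegative, harmonic and continuous up to the real axis. By the Poisson formula, its integral along every horizontal line equals $\lim_{y\to\infty}\pi yQ(\mathrm iy)$. To find this limit, write

$$z(\mathrm iy,t')=\int_0^{t'}e^{-y(t'-t'')}\big(H-\overline Hz^2\big)\,dt''.$$

This gives $|z|\le2\sup_{[0,t]}|H|/y$. Hence $yz(\mathrm iy,t')\to H(t')$ boundedly at every continuity point $t'>0$, and the limit is $2\pi\int_0^t|H|^2$. Equation (A1) now shows that $z^n\in\mathcal H^2$, with

$$z(p,t)^n=\int_0^\infty a_n(\tau)e^{\mathrm ip\tau}d\tau,\qquad\sum_n\frac1n\int_0^\infty|a_n|^2\le\int_0^t|H|^2.\tag{A2}$$

Next fix $0<\ell<t$, and let $\tilde z$ be the solution whose drive is set to zero before $t-\ell$. After that time,

$$\partial_t(z-\tilde z)=\big[\mathrm ip-\overline H(z+\tilde z)\big](z-\tilde z).\tag{A3}$$

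At time $t$, therefore, $|z-\tilde z|\le\exp(-\ell\,\mathrm{Im}\,p+2\int_0^t|H|)$. So $e^{-\mathrm ip\ell}(z^n-\tilde z^n)$ is bounded, analytic and square integrable on the real axis. It lies in $\mathcal H^2$, which means that $a_n=\tilde a_n$ on $(0,\ell)$. Applying Eq. (A2) to $\tilde z$ gives

$$\sum_n\frac1n\int_0^\ell|a_n|^2\le\int_0^{\min(\ell,t)}|H(t-\tau)|^2d\tau.$$

For $\ell\ge t$ the same inequality follows directly from Eq. (A2). Each level set $\{\mu>\lambda\}$ is an interval starting at zero, so integration over $\lambda$ yields

$$\sum_n\frac1n\int_0^\infty\mu|a_n|^2\le\|H\|_t^2.\tag{A4}$$

Parseval's identity gives $Z_n=\int a_n\varphi$, and Eq. (A2) gives $Z_n^*=\int a_n\varphi^*$. By the Cauchy-Schwarz inequality, $|Z_n-Z_n^*|^2\le\varepsilon^2\int\mu|a_n|^2$. Together with Eq. (A4), this proves Eq. (5) and $\mathcal E\le\varepsilon$. The reverse inequality is Eq. (B1) below, with $k_1=\varphi^*$.

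For Eq. (7), let $z$ and $\tilde z$ start from $z_0$ and $0$ under the same drive. By Eq. (A3), $\psi=e^{-\mathrm ipt}(z-\tilde z)$ is bounded and analytic, and $|\psi|\le2$ on the real axis. The Lorentzian $\rho_m$ with center $\nu_m$ and half-width $\Delta_m$ is the Poisson kernel at $p_m$. The additional error is therefore

$$\int\psi\,e^{\mathrm i\omega t}\Big(\rho-\sum_mw_m\rho_m\Big)d\omega.$$

Let $v$ be the function with $\int ve^{\mathrm i\omega\tau}d\omega=e(t+|\tau|)$. Carlson's inequality gives

$$\|v\|_1^2\le2\pi\|v\|_2\|\omega v\|_2=2\|e\|_{L^2(t,\infty)}\|e'\|_{L^2(t,\infty)}.$$

The factor multiplying $\psi$ has the same transform as $v$ for $\tau\ge0$. Their difference lies in the Hardy space $\mathcal H^1$ and integrates to zero against $\psi$ [13]. The additional error is thus at most $2\|v\|_1$, which proves Eq. (7).

*Appendix B: Lower Bound for General Models —* Assume $\mathcal E<\infty$, apply the drive $\delta H$, and let $\delta\to0$ at fixed $t$. Since $|z|\le2\delta\int_0^t|H|$ uniformly in $\omega$, Eq. (2) gives $Z/\delta\to\int_0^t\varphi(\tau)H(t-\tau)\,d\tau$.

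Let $A=\partial_xf$, $B=\partial_Hf$ and $\Gamma=\partial_xg$ at the origin, regarded as real-linear maps. Then $Z^*/\delta\to\int_0^t\Gamma e^{A\tau}BH(t-\tau)\,d\tau$. Write

$$\Gamma e^{A\tau}B\zeta=k_1(\tau)\zeta+k_2(\tau)\overline\zeta,\qquad\zeta\in\mathbb C.$$

The limit $D[H]$ of $(Z-Z^*)/\delta$ obeys $|D[H]|\le\mathcal E\|H\|_t$. The same bound then holds for

$$\tfrac12\big(D[H]-\mathrm iD[\mathrm iH]\big)=\int_0^t(\varphi-k_1)(\tau)H(t-\tau)\,d\tau.$$

Choosing $H(t-\tau)=\overline{(\varphi-k_1)(\tau)}/\mu(\tau)$ and letting $t\to\infty$, we find

$$\mathcal E\ge\|\varphi-k_1\|_\mu.\tag{B1}$$

By the Cayley-Hamilton theorem, $k_1$ solves a linear differential equation of order $d$ with constant coefficients.

Phase symmetry halves this order. It forces $k_2=0$, so $\zeta k_1(\tau+\ell)=\Gamma e^{A\tau}(e^{A\ell}B\zeta)$. The complex span of the shifts of $k_1$ therefore lies in $\{\Gamma e^{A\tau}x:x\in\mathbb R^d\}$, and has complex dimension at most $\lfloor d/2\rfloor\le M$. This span is closed under differentiation, so $k_1$ solves an equation of order at most $M$.

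In both cases, $k_1$ is a combination of terms $\tau^je^{\mathrm ip\tau}$ whose total multiplicity is at most the order. Since $\mu\le\mu(0)$ and $\varphi\in L^2$, Eq. (B1) implies $k_1\in L^2$. Hence all exponents have $\mathrm{Im}\,p>0$. Replacing $\tau^j$ by $[(e^{\mathrm i\eta\tau}-1)/(\mathrm i\eta)]^j$ splits each multiple node into equally many simple ones. As $\eta\to0$, these sums tend to $k_1$ in $\|\cdot\|_\mu$ by dominated convergence. Equation (B1) then proves Theorem 2.

*Appendix C: Positive Lorentzian Mixtures —* By Theorem 1, $\mathcal E\ge\sqrt{\pi/\mu(0)}\,\|\rho-\rho^*\|_2$. We may assume $s\le1$. We may also assume $\|\rho-\rho^*\|_2\le M^{-1/2}$, since otherwise Eq. (9) is immediate for large $M$.

Choose $\alpha,\sigma>0$ such that $\{\rho\ge3\alpha\}$ has measure at least $4\sigma$, and put $y_0=s\sigma\ln M/(16\pi M)$. We first show that, for large $M$,

$$W:=\sum_mw_m\min(1,\Delta_m/y_0)>c_1:=\alpha\sigma/5.\tag{C1}$$

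Suppose that $W\le c_1$. Continue each Lorentzian as $\rho_m(p)=\Delta_m/[\pi(p-p_m)(p-\overline{p_m})]$. The Cauchy-Schwarz inequality gives

$$\int|\rho_m(x+\mathrm iy)|\,dx\le\frac{\Delta_m}{\sqrt{|y^2-\Delta_m^2|}}.$$

Put $b=\Delta_m/y_0$. The average of the right side over $y\in[y_0,2y_0]$ is at most $\sqrt8\,b/\sqrt{1+b}$, and at most $3/\sqrt5$ when $b\ge3$. It is thus always at most $5\min(1,b)$. We can therefore fix $y\in[y_0,2y_0]$ with $\int|\rho^*(x+\mathrm iy)|\,dx\le5W\le\alpha\sigma$.

We cancel the poles with a Blaschke product, a standard device in quadrature lower bounds [14]. With $L=\sqrt M$, define

$$\rho_L(p)=\frac1{2\pi}\int_{-L}^L\varphi(\tau)e^{-\mathrm ip\tau}d\tau,\qquad\mathcal B(p)=\prod_m\frac{p-p_m}{p-\overline{p_m}},\qquad\Phi=e^{\mathrm iLp}\,\mathcal B\,(\rho^*-\rho_L),$$

where $\varphi(-\tau)=\overline{\varphi(\tau)}$. Then $\Phi\in\mathcal H^2$ and $\|\rho-\rho_L\|_2=O(L^{-s})$, so

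$$\|\Phi(\cdot+\mathrm iy)\|_2\le\|\rho^*-\rho_L\|_2=O(M^{-s/2}).\tag{C2}$$

For large $M$, each of the following holds for all $x$ outside a set of measure at most $\sigma$.

1. $|\rho^*(x+\mathrm iy)|\le\alpha$. This follows from Markov's inequality and the choice of $y$.
2. $|\rho_L(x+\mathrm iy)-\rho(x)|\le\alpha$. The $L^2$ norm of this difference is at most $(e^{Ly}-1)\|\rho\|_2+O(L^{-s})$, which tends to zero.
3. $|\mathcal B(x+\mathrm iy)|\ge M^{-s/4}$. This follows from Markov's inequality, because $|\mathcal B|\le1$ and $-\int\ln|\mathcal B(x+\mathrm iy)|\,dx=2\pi\sum_m\min(y,\Delta_m)\le(s\sigma/4)\ln M$.

All three hold on a subset of $\{\rho\ge3\alpha\}$ of measure at least $\sigma$. There $|\Phi(x+\mathrm iy)|\ge\alpha e^{-Ly}M^{-s/4}$, which contradicts Eq. (C2). This proves Eq. (C1).

Now choose $r\ge1$ such that $\rho$ has mass at most $c_1/8$ outside $[-r,r]$. Both densities are normalized and $\|\rho-\rho^*\|_2\to0$, so for large $M$ the corresponding mass of $\rho^*$ is at most $c_1/4$. A Lorentzian with $|p_m|>r$ has more than half its mass outside $[-r,r]$. Such components therefore have total weight at most $c_1/2$, and Eq. (C1) gives

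$$\sum_{|p_m|\le r}w_m\Delta_m\ge\frac{c_1y_0}2.$$

By positivity, $\rho^*(\omega)\ge c_1y_0/(8\pi\omega^2)$ for $|\omega|\ge r$. The triangle inequality in $L^2(|\omega|>R)$ now proves Theorem 3.

*Appendix D: Explicit Nodes and Weights —* Both constructions are trapezoidal rules, analyzed by Poisson summation as in Ref. [15].

For the standard Gaussian, $\varphi=e^{-\tau^2/2}$. Take $M$ odd, $P^2=4\pi M/3$, and

$$p_k=\frac{2\pi k}P+\frac{\mathrm iP}4,\qquad w_k=\frac{\sqrt{2\pi}}P\,e^{-p_k^2/2},\qquad|k|<M/2.$$

Summing over all integers $k$ would give $\sum_{j\in\mathbb Z}e^{jP^2/4}\varphi(\tau+jP)$, whose $j=0$ term is $\varphi$. There are three contributions to the error.

- Each term with $j\ge1$ is at most $e^{-jP^2/4}\varphi(\tau)$.
- Each term with $j\le-1$ has norm at most $e^{-|j|P^2/4}$ times a fixed polynomial in $|j|P$.
- The omitted weights have modulus $(\sqrt{2\pi}/P)\exp(P^2/32-2\pi^2k^2/P^2)$, with $2\pi^2k^2/P^2>9P^2/32$. These moduli decay geometrically and sum to $O(e^{-P^2/4})$, while the norms $\|e^{\mathrm ip_k\tau}\|_\mu$ stay bounded.

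The total is at most a polynomial in $M$ times $e^{-\pi M/3}$, which is $O(e^{-M})$. Shifting and rescaling this rule for each of $J$ Gaussians gives $O(e^{-M/J})$.

For smooth $\rho$ with compact support, fix an integer $\kappa\ge1$. Take $\Delta=A_0\ln M/M$ and

$$\tilde\rho=\sum_{j<\kappa}\frac{(\mathrm i\Delta)^j}{j!}\rho^{(j)},\qquad p_k=\frac{2\pi k}P+\mathrm i\Delta,\qquad w_k=\frac{2\pi}P\,\tilde\rho\Big(\frac{2\pi k}P\Big).$$

Here $P$ is proportional to $M$ and chosen so that at most $M$ weights are nonzero. Then

$$\varphi^*(\tau)=e^{-\Delta\tau}\sum_{l\in\mathbb Z}\tilde\varphi(\tau+lP),\qquad\tilde\varphi(\tau)=\varphi(\tau)\sum_{j<\kappa}\frac{(\Delta\tau)^j}{j!}.$$

The function $\varphi$ decays faster than any power. For $\tau\le P/2$, the terms with $l\ne0$ are therefore smaller than any power of $1/M$, and the term $l=0$ differs from $\varphi$ by at most $(\Delta\tau)^\kappa|\varphi|$. For $\tau>P/2$ we have $|\varphi^*|\le Ce^{-\Delta\tau}$, so this range contributes $O(M^{-\kappa})$ once $A_0$ is large.

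Hence $\varepsilon=O[(\ln M/M)^\kappa]$. For $\kappa=1$ the weights are nonnegative, and their sum differs from one by less than any power of $1/M$. After normalization, they give an LMMF model that attains the order $\ln M/M$.

*Appendix E: Finite Samples —* Remove $u$ as in Appendix A. An oscillator with frequency $\omega$ and initial phase $\theta_0$ has $e^{\mathrm i\theta}=X_1/X_2$, where

$$\dot X=\begin{pmatrix}\mathrm i\omega/2&H\\\overline H&-\mathrm i\omega/2\end{pmatrix}X,\qquad X(0)=\begin{pmatrix}e^{\mathrm i\theta_0}\\1\end{pmatrix}.$$

For real $\omega$ and $t\le T$, we have $|X_1|=|X_2|\ge e^{-hT}$. The vector $X$ is entire in $\omega$, and $|X|\le\sqrt2\,e^{(\Omega+h)T}$ on $|\omega|=2\Omega$. Let $Y$ be its Taylor polynomial in $\omega$ of degree

$$d_0=\big\lceil\log_2\big(6Ne^{(\Omega+2h)T}\big)\big\rceil.$$

On $[-\Omega,\Omega]$, Cauchy's estimate gives $|X-Y|\le\sqrt2\,e^{(\Omega+h)T}2^{-d_0}$. Consequently $|Y_1/Y_2-e^{\mathrm i\theta}|\le1/N$ there.

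The condition $\mathrm{Re}(Y_1/Y_2)>\lambda$ is equivalent to $\mathrm{Re}(Y_1\overline{Y_2})-\lambda|Y_2|^2>0$. For every $H$, $t$ and $\lambda$, the left side lies in the real span of $\omega^k$, $\omega^k\cos\theta_0$ and $\omega^k\sin\theta_0$ with $0\le k\le2d_0$. This space has dimension $V=6d_0+3$, also after multiplication by the indicator of $|\omega|\le\Omega$. The same holds for imaginary parts.

We now use two known facts. The positivity sets of a $V$-dimensional function space have Vapnik-Chervonenkis dimension at most $V$ [16]. Over such a class, the expected largest difference between empirical and true probabilities is at most $C\sqrt{V/N}$ [17].

Integrating over $\lambda\in[-2,2]$ bounds the expected sampling error of $\mathbf 1_{|\omega|\le\Omega}Y_1/Y_2$, uniformly in $H$ and $t$, by $C'\sqrt{V/N}$. Returning to $e^{\mathrm i\theta}$ costs $2/N$. Frequencies outside $[-\Omega,\Omega]$ contribute at most twice their probability in expectation. This proves Theorem 4.

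Finally, Eq. (12) is a classical projection estimator. Let $b_1,\dots,b_M$ be an orthonormal basis for the span of the $e^{\mathrm ip_m\tau}$ in $L^2(0,\infty)$, and put $\beta_m(\omega)=\int_0^\infty e^{\mathrm i\omega\tau}\,\overline{b_m(\tau)}\,d\tau$. Since

$$\int_0^\infty e^{\mathrm ip\tau}\,\overline{e^{\mathrm ip_m\tau}}\,d\tau=\frac{\mathrm i}{p-\overline{p_m}},$$

Eq. (12) states that $\varphi^*$ has the coefficients $N^{-1}\sum_i\beta_m(\omega_i)$ in this basis. Their means are the coefficients of the orthogonal projection of $\varphi$. Each variance is at most $\|\rho\|_\infty\int|\beta_m|^2d\omega/N=2\pi\|\rho\|_\infty/N$. Pythagoras' theorem and Theorem 1 give Eq. (13).
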